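\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OG}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\mult}{mult}
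\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[A skew spherical criterion]{A Spherical Criterion for Exterior Algebras and Spin Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex reductive group. We show that the multiplicities in the exterior algebra of a saturated $G$-module, and more generally in the spin module of an orthogonal one, are governed by the complexity $c$ of a Langlands dual module. For irreducible modules of dimension $N$, outside seven classical series, the logarithm of the largest multiplicity has order $c\log(1+N/c)$, up to a bounded error and uniformly in $G$. For reducible modules we prove the skew analog of the spherical criterion asked for by Pecher: if all multiplicities are at most $m$, then the summands of dimension greater than $C_0m$ form a skew spherical module. Here $C_0$ is an absolute constant, and the linear dependence on $m$ is optimal.
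\end{abstract}

\maketitle

\section{Introduction}

A module $V$ of a reductive group $G$ is called skew multiplicity-free (SMF) if no irreducible representation occurs twice in $\bigwedge V$. The notion is due to Howe \cite{Ho2}, who listed the irreducible SMF modules of simple groups. Stembridge \cite{St} gave another approach to this list. Pecher \cite{Pe} extended it to all saturated modules of connected groups, that is, modules in which every irreducible summand is scaled by a torus factor of its own.

For the symmetric algebra one has much more than a list. The \emph{complexity} of a $G$-variety is the codimension of a general orbit of a Borel subgroup. The algebra $S(V)$ is multiplicity-free exactly when $V$ has complexity zero, i.e.\ is \emph{spherical} \cite{VK}. In general the complexity is the exponent with which multiplicities grow \cite{AP,Ti1}.

The absence of such a geometric picture for exterior algebras has been pointed out repeatedly \cite{Pa,Pe,Sh}. For nilradicals of parabolic subalgebras, the SMF property was recently shown to characterize the abelian ones \cite{CNP}. For general modules, Pecher read off from his tables that the infinite series of SMF modules closely match the series of spherical modules once a group is replaced by its Langlands dual. He asked whether there is a skew analog of the spherical criterion.

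We give such a criterion, together with the corresponding growth law. We work with the spin module of an arbitrary orthogonal module $W$. The case $W=V\oplus V^*$ is that of $\bigwedge V$. Every $W$ belongs to a series in which some classical groups act naturally and are allowed to grow (possibly starting from the trivial group $\SO_1$). Replacing the growing groups by their Langlands duals gives a series of symplectic modules. The least complexity of such a dual series is the \emph{skew complexity} $c$ of $W$. Let $m$ be the largest multiplicity in the spin module. We prove the following.

\begin{itemize}
\item[(1)] Along a series, $m$ grows like a power of the rank, and the exponent is the complexity of the dual series (Theorem~\ref{thm:series}). This explains the correspondence seen by Pecher.
\item[(2)] For irreducible $V$ of dimension $N$ (with $G$ containing the scalars), other than $S^2\CC^n$ and $\bigwedge^2\CC^n$,
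\[ \log m\;\asymp\; c\,\log(1+N/c) \]
up to a bounded additive error, with constants independent of the group. For each fixed value of $c$ one has $m\asymp N^c$. The same holds for spin modules of irreducible orthogonal modules outside five series coming from symmetric spaces (Theorem~\ref{thm:irr}).
\item[(3)] For every saturated $W$, the components of dimension greater than $C_0m$ form a \emph{skew spherical} module: apart from split-off copies of the two series named in (2), it has a dual of complexity zero (Theorem~\ref{thm:main}). This characterizes the families of saturated indecomposable modules whose exterior algebras have bounded multiplicities (Theorem~\ref{thm:bounded}).
\end{itemize}

A threshold in (3) is unavoidable, since there are sporadic SMF modules such as the binary sextics. We do not compute $C_0$, so our results do not recover these small cases. On the other hand, the proofs use neither the classification of SMF modules nor that of spherical modules.

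The paper is organized as follows. Section~\ref{sec:basics} contains the definitions, a monotonicity lemma and a counting lemma. Section~\ref{sec:dual} introduces series and their duals. Its tools are known: the reduction to a branching problem by a dual pair is the method of \cite{Ho2,Pe}, and the growth estimate follows \cite{AP,Ti1}. The main work is to show, uniformly over all groups, that a large module with small multiplicities lies in a series of small complexity. This is done for irreducible modules in Section~\ref{sec:irred} and for reducible ones in Section~\ref{sec:red}. Section~\ref{sec:nonsat} comments on non-saturated modules. The estimates that exclude all other modules are collected in Appendices~\ref{app:irr} and~\ref{app:red}.

\section{Preliminaries}\label{sec:basics}

Groups are complex and, unless stated otherwise, connected reductive. We pass freely to finite coverings and identify representations with the same image. A Borel subgroup of $G$ is denoted by $B_G$. The letters $\kappa$ and $C$ stand for positive absolute constants which may change from line to line. For a $G$-module $X$, let $\mult_G(X)$ be the largest multiplicity of an irreducible module in $X$.

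\begin{definition}
Let $W$ be an \emph{orthogonal} $G$-module, i.e.\ one with an invariant nondegenerate symmetric form. Let $\Spin(W)$ be a simple module of the Clifford algebra $Cl(W)$, regarded as a $G$-module. We put
\[ m(W)=m(G,W)=\mult_G\Spin(W). \]
\end{definition}

The algebra $Cl(W)^G$ consists of one or two copies of $\End_G\Spin(W)$, so $m(W)$ is the size of its largest matrix block. For any module $V$ let $T(V)=V\oplus V^*$, with the canonical symmetric form. Up to a character, $\Spin T(V)=\bigwedge V$. Thus $m(T(V))$ is the largest multiplicity in $\bigwedge V$.

\begin{definition}
An orthogonal module is \emph{saturated} if $G=(\CC^*)^l\times[G,G]$ and $W$ is an orthogonal sum
\[ W=T(V_1)\oplus\dots\oplus T(V_l)\oplus V_{l+1}\oplus\dots\oplus V_{l'} \]
with all $V_j$ irreducible, where the $j$th torus factor scales $V_j$ and acts trivially on the other $V_i$. The $l'$ displayed summands are the \emph{components} of $W$.
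\end{definition}

If $l=l'$, then $V=\bigoplus V_j$ is saturated in the sense of \cite{Pe}. There are finitely many saturated modules of each dimension. The \emph{outer sum} of $(G',W')$ and $(G'',W'')$ is $(G'\times G'',W'\oplus W'')$. A module is \emph{indecomposable} if it is not a proper outer sum.

We consider spaces $E$ of three \emph{types}: linear (no form), orthogonal and symplectic. Accordingly, $\G(E)$ denotes $\GL(E)$, $\SO(E)$ or $\Sp(E)$. We write
\[ E\boxtimes U=\begin{cases} T(E\otimes U)&\text{if $E$ and $U$ are linear,}\\ E\otimes U&\text{if both carry forms.}\end{cases} \]
This is an orthogonal space when $E$ and $U$ have the same type.

The \emph{quadratic} modules of the classical groups are of two kinds. First, there are $Q=S^2\CC^n$, $\bigwedge^2\CC^n$ for $\SL_n$, and their duals. For these we call the $\GL_n$-module $T(Q)$ \emph{Hermitian quadratic}. It has $m=1$ \cite{Ho2}. Second, there are the self-dual ones: the three series of adjoint modules, $S^2_0\CC^n$ for $\SO_n$, and $\bigwedge^2_0\CC^{2n}$ for $\Sp_{2n}$. These seven series of orthogonal modules are isotropy representations of symmetric spaces, and their spin modules are known \cite{Pa}.

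\begin{lemma}\label{lem:small}
For a classical simple group of rank $n\ge12$, a nontrivial irreducible module of dimension at most $n^3/8$ is the natural module, its dual, or quadratic.
\end{lemma}

\begin{proof}
See \cite[Theorem 5.1]{Lu}. The case of characteristic zero follows from that of large characteristic.
\end{proof}

Part (c) of the next lemma extends the restriction to Levi subgroups in \cite{Ho2,Pe} and the construction of extreme weights in \cite{Pa}.

\begin{lemma}\label{lem:minor}
The number $m(G,W)$ does not increase if one
\begin{itemize}
\item[(a)] replaces $W$ by a nondegenerate submodule,
\item[(b)] enlarges the image of $G$ in $\SO(W)$, or
\item[(c)] replaces $(G,W)$ by $(G^\gamma,W^\gamma)$, the centralizer and the fixed space of a cocharacter $\gamma$ of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
The module $\Spin(W'\oplus W'')$ contains $\Spin(W')\otimes\Spin(W'')$. Tensoring with a fixed highest weight vector of the second factor proves (a). Part (b) is clear.

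For (c), let $W_+$ be the sum of the positive weight spaces of $\gamma$. As a $G^\gamma$-module, $\Spin(W)$ is $\Spin(W^\gamma)\otimes\bigwedge W_+$ up to a character. So the top weight space of $\gamma$ is $\Spin(W^\gamma)$ up to a character. It is killed by all root vectors that are positive on $\gamma$. Hence its highest weight vectors for $G^\gamma$ are highest weight vectors for $G$.
\end{proof}

\begin{remark}\label{rem:minor}
A module obtained by a sequence of these operations is a \emph{minor} of $W$. Two cases will be used often.

(i) Suppose that a classical factor acts only through copies of its natural module $F$ and of $F^*$. By (c) we may \emph{shrink} $F$ to any smaller dimension, keeping the parity if $F$ carries a form.

(ii) Let $\bigoplus V_j$ be saturated, $L$ a Levi subgroup, and $V_j'\subseteq V_j$ irreducible $L$-submodules. Then $(L,\bigoplus T(V'_j))$ is a minor of $\bigoplus T(V_j)$. Indeed, a cocharacter with centralizer $L$ can be corrected by the torus factors so that it fixes every $V_j'$.
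\end{remark}

Let $\Sigma_G(X)$ be the sum of the dimensions of the pairwise non-isomorphic irreducible $G$-modules in $X$. Directly from the definitions,
\begin{equation}\label{eq:count}
\mult_{G_1\times G_2}(X)\ge\frac{\mult_{G_1}(X)}{\Sigma_{G_2}(X)},\qquad \Sigma_{G_1\times G_2}(X)\le\Sigma_{G_1}(X)\,\Sigma_{G_2}(X).
\end{equation}
In particular, $\mult_G(X)\ge\dim X/\Sigma_G(X)$.

\begin{lemma}\label{lem:count}
Let $G$ be simple of rank $r$. If every coroot has eigenvalues at most $R$ on $X$, then $\Sigma_G(X)\le\big(8(1+R/r)\big)^{\dim B_G}$.
\end{lemma}

\begin{proof}
Pairing with the highest coroot shows that the fundamental coordinates of a highest weight of $X$ have sum at most $R$. So there are at most $(e(1+R/r))^r$ highest weights. By Weyl's formula, each corresponding dimension is at most $\prod(1+R/h)$, where $h$ runs over the heights of the $p$ positive coroots. We have $1+R/h\le(1+R/r)\max(1,r/h)$, and each height occurs at most $r$ times. Hence the product is at most $(1+R/r)^p(r^r/r!)^r$. Finally $(r^r/r!)^r\le e^{r^2}\le e^{2p}$.
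\end{proof}

\section{Centralizing actions and dual series}\label{sec:dual}

\begin{definition}
A \emph{datum} $\cD=(H;U_1,\dots,U_s)$ consists of nonzero spaces $U_i$, each of one of the three types, and a homomorphism from a group $H$ to $M=\prod\G(U_i)$. Its \emph{complexity} $c(\cD)$ is the complexity of the $H$-action on the flag variety $\cF$ of $M$. Its \emph{series} consists of the orthogonal modules
\begin{equation}\label{eq:series}
W=\bigoplus_{i=1}^s E_i\boxtimes U_i,\qquad G=\prod_{i=1}^s\G(E_i)\times H,
\end{equation}
where $E_i\neq0$ is any space of the same type as $U_i$.

Among the groups $\G(E_i)$ are $\GL_n$, $\SO_{2n+1}$ or $\Sp_{2n}$, according to the type. Let $E_i^\vee$ be the natural module of the Langlands dual group $\GL_n$, $\Sp_{2n}$ or $\SO_{2n+1}$. The \emph{dual series} consists of the symplectic modules
\[ W_n^\vee=\bigoplus_{i=1}^s E_i^\vee\boxtimes U_i,\qquad G_n^\vee=\prod_{i=1}^s\G(E_i^\vee)\times H, \]
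where $T(\cdot)$ now carries its canonical skew form.
\end{definition}

The group $H$ is not dualized. Note the obvious bound
\begin{equation}\label{eq:dimbound}
c(\cD)\ge\dim\cF-\dim B_H.
\end{equation}

For $W$ as in \eqref{eq:series}, put $d_i=\dim E_i$, and let $o$ be the number of orthogonal $E_i$. Let $\tilde G$ be the disconnected group obtained by replacing each $\SO(E_i)$ by $\OG(E_i)$. We realize the irreducible $M$-module $V_\mu$ of highest weight $\mu$ as the space of sections of a line bundle $\cL_\mu$ on $\cF$. Call $\mu$ \emph{admissible} if it is a tuple of partitions, the $i$th having at most $\rk\G(U_i)$ parts, each of size at most $\rk\G(E_i)$.

\begin{prop}\label{prop:howe}
Let $f$ be the maximum of $\mult_H(V_\mu)$ over the irreducible $M$-modules $V_\mu$ in $\Spin(W)$.
\begin{itemize}
\item[(a)] The largest matrix block of $Cl(W)^{\tilde G}$ has size $f$, and $f\le m(W)\le2^of$.
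\item[(b)] The coroots of $\G(U_i)$ have eigenvalues at most $d_i$ on $\Spin(W)$.
\item[(c)] For every admissible $\mu$ one has $m(W)\ge\mult_H(V_\mu)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) By skew Howe duality \cite{Ho1,Ho2}, the invariants of $\GL(E)$, $\OG(E)$ or $\Sp(E)$ in $Cl(E\boxtimes U)$ are generated by the Lie algebra of $\G(U)$. Therefore $Cl(W)^{\tilde G}=\prod_\mu\End_H(V_\mu)$, where $\mu$ runs over the highest weights of $M$ in $\Spin(W)$. This is the fixed algebra of $o$ commuting involutions of $Cl(W)^G$. An involution either exchanges a matrix block with another one or acts on it by conjugation. So passing to its fixed algebra at most halves the size of the largest block.

(b) The weights of $\G(U_i)$ on $\Spin(W)$ have coordinates in $[-d_i/2,d_i/2]$.

(c) Put $n_i=\rk\G(E_i)$. As an $M$-module, $W$ contains $\bigoplus T(U_i)^{\oplus n_i}$ as an orthogonal summand. Taking Cartan products, we see that $V_\mu$ occurs in $\bigotimes(\bigwedge U_i)^{\otimes n_i}$, and so $V_{\mu+\omega}$ occurs in $\Spin(W)$ for some dominant $\omega$. Multiplication by a $B_H$-eigensection of $\cL_\omega$ is injective. Hence $\mult_H(V_{\mu+\omega})\ge\mult_H(V_\mu)$.
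\end{proof}

The \emph{symplectic complexity} of a symplectic $G$-variety $Z$ is half the rank of the Poisson bracket on the field $\CC(Z)^G$, that is, half the corank. It vanishes exactly when the general orbits are coisotropic. Symplectic modules with this property are the multiplicity-free symplectic representations of \cite{Kn2}. By a theorem of Knop, the symplectic complexity of $T^*Y$ equals the complexity of $Y$, for every smooth irreducible $G$-variety $Y$; see \cite{Kn1} and \cite[\S8]{Ti2}.

\begin{theorem}\label{thm:series}
Let $\cD$ be a datum of complexity $c$.
\begin{itemize}
\item[(a)] For $n\ge\max\dim U_i$, the module $W_n^\vee$ has symplectic complexity $c$.
\item[(b)] There are positive constants $\kappa_\cD$, $C_\cD$ such that every member of the series satisfies
\[ \kappa_\cD\,(\min d_i)^c\le m(W)\le C_\cD\,(\max d_i)^c. \]
\item[(c)] If $c=0$, then $Cl(W)^{\tilde G}$ is commutative and $m(W)\le2^o$ for every member of the series.
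\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $\fm$ be the Lie algebra of $M$ and consider the moment map $W_n^\vee\to\fm^*$. If $U_i$ carries a form, it sends a map $U_i^*\to E_i^\vee$ to the pullback of the form of $E_i^\vee$. In the linear case it sends a pair of maps $U_i^*\to E_i^\vee\to U_i^*$ to their composite. The bound on $n$ makes the moment map dominant. On the open set of maps of maximal rank, its general fibres are orbits of $\prod\G(E_i^\vee)$, by Witt's theorem. Thus $\CC(W_n^\vee)^{G_n^\vee}=\CC(\fm^*)^H$ as Poisson fields.

Now let $Y$ be the quotient of $M$ by a maximal unipotent subgroup. It is a principal bundle over $\cF$ under a maximal torus $A$, so it has complexity $c$ under $H\times A$. The moment map $T^*Y\to\fm^*$ is dominant, and its general fibre is a finite union of $A$-orbits. So $\CC(T^*Y)^A$ is algebraic over $\CC(\fm^*)$. The minimal polynomial of an $H$-invariant element has $H$-invariant coefficients. Hence $\CC(T^*Y)^{H\times A}$ is algebraic over $\CC(\fm^*)^H$, and the two brackets have the same rank. By Knop's theorem this rank is $2c$.

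(b) Choose $c$ algebraically independent $B_H$-invariant rational functions on $\cF$. They have a common denominator in some $V_\mu$, with $\mu$ a tuple of partitions. The common denominators, together with zero, form a $B_H$-stable subspace, which contains an eigenvector $\sigma_0$. The functions are then $\sigma_j/\sigma_0$ with eigenvectors $\sigma_j$ of one and the same weight. The monomials of degree $t$ in $\sigma_0,\dots,\sigma_c$ are linearly independent, so $\mult_H(V_{t\mu})\ge\binom{t+c}{c}$. Taking the largest $t$ for which $t\mu$ is admissible gives the lower bound.

For the upper bound, choose a closed irreducible $Z\subseteq\cF$ of dimension $c$ such that $B_HZ$ is dense. Restriction to $Z$ is injective on the $B_H$-eigensections of any given weight. Let $V_\mu$ occur in $\Spin(W)$, let $d=\max d_i$, and let $\rho$ be the half sum of the positive roots. By Proposition~\ref{prop:howe}(b), $d\rho-\mu$ is dominant, so $\cL_{d\rho-\mu}$ has a section which is nonzero on $Z$. Hence
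\[ \mult_H(V_\mu)\le h^0(Z,\cL_\mu)\le h^0(Z,\cL_\rho^{\otimes d})=O(d^c). \]
Now apply Proposition~\ref{prop:howe}(a).

(c) In this case $Z$ is a point, so $f=1$.
\end{proof}

\begin{corollary}\label{cor:polar}
Let $Y_1,\dots,Y_s$ be $H$-modules, and suppose that $H$ scales each $Y_i$ separately. For each $i$ choose one of the groups $\GL_n$, $\SO_{2n+1}$, $\Sp_{2n}$, with natural module $E_i$, and put
\[ V_n=\bigoplus E_i\otimes Y_i,\qquad V_n^\vee=\bigoplus E_i^\vee\otimes Y_i. \]
For large $n$ the complexity $c$ of $V_n^\vee$ is constant, and the largest multiplicity in $\bigwedge V_n$ has exact order $n^c$. All $V_n$ are SMF if and only if $V_n^\vee$ is spherical for large $n$.
\end{corollary}

\begin{proof}
Take $U_i=Y_i$ in the linear case, and $U_i=Y_i\oplus Y_i^*$ with the appropriate form otherwise. Then $T(V_n)$ lies in the series and $W_n^\vee=T^*V_n^\vee$. Since $\OG_{2n+1}=\SO_{2n+1}\times\{\pm1\}$, the groups $\tilde G$ and $G$ have the same image. Apply Theorem~\ref{thm:series}.
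\end{proof}

\begin{definition}
The \emph{skew complexity} $c^\vee(W)$ of an orthogonal module is the least complexity of a datum whose series contains $W$. We call $W$ \emph{skew spherical} if it is an outer sum of modules which have skew complexity zero or are Hermitian quadratic.
\end{definition}

The skew complexity is always defined, because $W=\CC\boxtimes W$ lies in the series of the datum $(G;W)$. By Theorem~\ref{thm:series}(a), it is the least symplectic complexity of a dual series of $W$.

\section{Multiplicities of irreducible modules}\label{sec:irred}

In this section $W$ is saturated with one component. Thus $W=V$ or $W=T(V)$ with $V$ irreducible. Put $N=\dim W$ and
\[ \Psi(x)=x\log(1+N/x),\qquad\Psi(0)=0. \]
The function $\Psi$ is increasing and bounded by $N$.

\begin{theorem}\label{thm:irr}
Suppose that $W$ is neither Hermitian quadratic nor a self-dual quadratic module, and let $c=c^\vee(W)$.
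\begin{itemize}
\item[(a)] There are absolute constants $\kappa,C>0$ with
\[ \kappa\,\Psi(c)-C\le\log m(W)\le C\,\Psi(c)+C. \]
\item[(b)] There are positive constants depending only on $c$ with $\kappa_cN^c\le m(W)\le C_cN^c$.
\end{itemize}
In particular, as $N\to\infty$, every finite limit point of $\log m(W)/\log N$ is an integer.
\end{theorem}

Call a datum $(H;U)$ \emph{irreducible} if $U$ is an irreducible module $Y$, or if $U$ carries a form and $U=Y\oplus Y^*$ with irreducible isotropic summands. There are finitely many such data for each value of $k=\dim U$, because the centre of $H$ acts on $Y$ by scalars. Call the datum \emph{full} if the image of $H$ contains $[M,M]$. A full datum has complexity zero. The following two statements are proved in Appendix~\ref{app:irr}.

\begin{prop}\label{prop:k2}
There is $k_0$ such that every irreducible datum which is not full and has $k\ge k_0$ has complexity at least $\kappa k^2$.
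\end{prop}

\begin{prop}\label{prop:tri}
Let $W$ be as in Theorem~\ref{thm:irr}, with $N$ sufficiently large. Then either $\log m(W)\ge\kappa N$, or $W=E\boxtimes U$ for an irreducible datum, where $E$ is the natural module of a classical simple factor of $G$. In the second case the datum is full, or $k<k_0$, or $\log m(W)\ge\kappa\Psi(k^2)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Choose a datum of complexity $c$ whose series contains $W$. Since $W$ has no proper nonzero nondegenerate submodule, the datum is irreducible and $W=E\boxtimes U$. If $c=0$, then $m(W)\le2$ and there is nothing more to prove. If $c>0$, the datum is not full, so $\kappa k^2\le c\le k^2$ by Proposition~\ref{prop:k2}. For fixed $c$ this leaves finitely many data, and (b) follows from Theorem~\ref{thm:series}(b).

For the upper bound in (a), let $d=\dim E$, so that $dk\le N\le2dk$. Proposition~\ref{prop:howe} and Lemma~\ref{lem:count}, applied to the simple factors of $M$, give
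\[ m(W)\le2\max\dim V_\mu\le2\big(C(1+d/k)\big)^{k^2}. \]
We use this if $d\ge k$, and the trivial bound $\log m(W)\le N$ if $d<k$. In both cases $\log m(W)\le Ck^2\log(1+d/k)\le C\Psi(c)$.

For the lower bound we may assume that $N$ is large, and we apply Proposition~\ref{prop:tri}. The first case is settled by $\Psi\le N$. In the second case let $k$ now refer to the datum given by the proposition. Its complexity lies between $c$ and $k^2$, and it is not full since $c>0$. If $k<k_0$, then $c$ is bounded and (b) applies. Otherwise $\log m(W)\ge\kappa\Psi(k^2)\ge\kappa\Psi(c)$.

Finally, (a) shows that $\log m(W)/\log N\to\infty$ when both $N$ and $c$ tend to infinity. Together with (b) this gives the last assertion.
\end{proof}

\begin{corollary}\label{cor:comp}
For every sufficiently large $k_1$ there is $C_1$ with the following property. If $m(W)<N/C_1$, then $G$ has a classical simple factor whose natural module $E$ has dimension at least $\max(k_1,\sqrt{N/2})$, and one of the following holds:
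\begin{itemize}
\item $W$ is $T(S^2E)$ or $T(\bigwedge^2E)$;
\item $W=E\boxtimes U$ with $\dim U<k_1$ (we call $W$ \emph{narrow});
\item $W=E\boxtimes F$ under $\G(E)\times\G(F)$, with $\dim E\ge\dim F\ge k_1$ (we call $W$ \emph{broad}).
\end{itemize}
\end{corollary}

\begin{proof}
The hypothesis forces $N>C_1$. A self-dual quadratic module in rank $n$ has a zero weight space of dimension at least $n-1$. By Lemma~\ref{lem:minor}(c) it has $m\ge2^{(n-2)/2}$, so it is excluded. So is the case $\log m\ge\kappa N$. If $k\ge k_1$ and $\kappa k_1^2\ge1$, then $\log m\ge\kappa\Psi(k^2)$ implies $m\ge N/k_1^2$, which is excluded too. The remaining cases of Proposition~\ref{prop:tri} are narrow or, after exchanging the two factors if necessary, broad. The bound on $\dim E$ holds in each case once $C_1$ is large.
\end{proof}

We call $E$ the \emph{leading space} of $W$.

\section{The criterion for reducible modules}\label{sec:red}

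We can now state the skew spherical criterion.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ such that the following holds for every saturated orthogonal module $W$.
\begin{itemize}
\item[(a)] The sum of the components of $W$ of dimension greater than $C_0\,m(W)$ is skew spherical.
\item[(b)] Conversely, let $W$ be skew spherical with $l$ irreducible summands. Then $m(W)\le2^l$, and the invariants in $Cl(W)$ become commutative when the orthogonal factors $\SO(E_i)$ are replaced by $\OG(E_i)$.
\end{itemize}
\end{theorem}

Part (b) is Theorem~\ref{thm:series}(c). For (a) we need to know that complexity zero can be tested on boundedly many components. We use two known facts.

The first is Kr\"amer's theorem \cite{Kr}, in the form given to it by \cite{VK}. If a proper reductive subalgebra $\fh$ of a simple Lie algebra $\fm$ acts spherically on the flag variety, then $(\fm,\fh)$ is isomorphic to $(\mathfrak{sl}_{k+1},\mathfrak{gl}_k)$ or $(\mathfrak{so}_{k+1},\mathfrak{so}_k)$, and these pairs do act spherically. In particular, $\fh$ is a maximal reductive subalgebra. The second is that a spherical variety has finitely many Borel orbits \cite{Br}. Hence its irreducible stable subvarieties are spherical.

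\begin{lemma}\label{lem:local}
Let $\cD$ be a datum in which each $U_i$ is a direct sum of submodules, called pieces, which are pairwise orthogonal if $U_i$ carries a form. Suppose that the connected centre of $H$ is a product of tori, each acting on a single piece. If every datum formed from at most six pieces has complexity zero, then $c(\cD)=0$.
\end{lemma}

\begin{proof}
Suppose that $U',U'',U'''$ are pieces of the same $U_i$, with sum $U$. Then $H$ acts on $U$ through the first group in the chain
\[ \G(U')\times\G(U'')\times\G(U''')\subsetneq\G(U'\oplus U'')\times\G(U''')\subsetneq\G(U). \]
This contradicts the maximality in Kr\"amer's theorem, unless $\G(U)=\SO_4$. In that case the first group has dimension one, which contradicts \eqref{eq:dimbound}. So each $U_i$ has at most two pieces, and any three of the $U_i$ form a datum of complexity zero.

Write $\cF=\prod\cF_a$ according to the simple ideals $\fm_a$ of $\fm$. Every product of at most three $\cF_a$ is spherical. Let $H_1$ be a simple factor of $H$ which acts nontrivially on $\cF_a$ and on $\cF_b$, with $a\ne b$. A closed $H$-orbit in either of these varieties maps onto the flag variety $\mathcal B$ of $H_1$. Thus $\mathcal B\times\mathcal B$ is $H_1$-spherical, and a dimension count gives $H_1=\SL_2$. Since $(\PP^1)^3$ is not $\SL_2$-spherical, $H_1$ acts trivially on all other factors of $\cF$.

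Moreover, $\cF_a\times\PP^1$ is spherical. A Borel subgroup of $H_1$ has an open orbit on $\PP^1$ whose stabilizer is a maximal torus. So $\cF_a$ stays spherical when $H_1$ is replaced by this torus. This replacement strictly decreases the image of $\fh$ in $\fm_a$. By maximality, the original image is all of $\fm_a$. Hence $\cF_a=\PP^1$, and the other factors of $H$ act trivially on it. The same holds for $\cF_b$.

Thus each such $H_1$ splits off a spherical direct factor $(\SL_2,\PP^1\times\PP^1)$. What remains is a product over $i$ of spherical varieties, and no simple or central factor of $H$ acts on two of them. It is therefore spherical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Complexity is additive under outer sums of data. By Lemma~\ref{lem:minor}(a) we may therefore assume that $W$ is indecomposable and that
\begin{equation}\label{eq:hyp}
m(W)<\delta/C_0,
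\end{equation}
where $\delta$ is the least dimension of a component. We first fix a large $k_1$ and then take $C_0$ large in terms of $k_1$. Corollary~\ref{cor:comp} applies to every component.

In Appendix~\ref{app:red} we show that if some component is not narrow, then $W$ is Hermitian quadratic or lies in the series of
\[ (\G(F);F)\qquad\text{or}\qquad(\G(F)\times\G(\CC);F\oplus\CC). \]
The first datum is full and the second is one of Kr\"amer's pairs. So both have complexity zero.

Now let all components be narrow, and let $E_1,\dots,E_s$ be the distinct leading spaces. They have dimension at least $\delta/(2k_1)\ge k_1$. So the factor belonging to $E_i$ has no nontrivial module of dimension less than $k_1$, and it acts trivially on every component with a different leading space. Therefore $W=\bigoplus E_i\boxtimes U_i$ lies in the series of a datum $\cD$ whose group $H$ is the product of the torus factors and the remaining simple factors. The components of $W$ divide the $U_i$ into pieces of dimension less than $k_1$, as in Lemma~\ref{lem:local}.

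By saturation, the data formed from at most six pieces belong to a finite list depending only on $k_1$. If one of those occurring in $\cD$ had positive complexity, Theorem~\ref{thm:series}(b) and Lemma~\ref{lem:minor}(a) would give $m(W)\ge\kappa\delta$. This contradicts \eqref{eq:hyp}. Hence $c(\cD)=0$ by Lemma~\ref{lem:local}.
\end{proof}

\begin{remark}
Let $W=T(V)$ with $V$ saturated. After replacing some summands of $V$ by their duals, the data found in this proof are of the kind used in Corollary~\ref{cor:polar}. So the dual series are cotangent bundles of spherical modules in the usual sense.
\end{remark}

\begin{example}
The pairs $(\mathfrak{so}_4,\mathfrak{gl}_2)$, $(\mathfrak{so}_6,\mathfrak{gl}_3)$ and $(\mathfrak{sl}_4,\mathfrak{sp}_4)$ give the series $\SO_n\otimes\SL_2$, $\SO_n\otimes\SL_3$ and $\SL_n\otimes\Sp_4$ of \cite{Pe}. There are also skew spherical modules not of the form $T(V)$. One is $\CC^n\otimes\CC^8$ under $\SO_n\times\mathrm{Spin}_7$. Others are the chains of arbitrary length given by $H=\SL_2^{s+1}$ and the orthogonal spaces $U_i=\CC^2_{i-1}\otimes\CC^2_i$.
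\end{example}

\begin{example}
The linear bound in Theorem~\ref{thm:main} is optimal. The group $\SO_3$ has complexity one on the flag variety of $\GL_3$. Hence for $\GL_n\times\SO_3$ and $W=T(\CC^n\otimes\CC^3)$, the number $m(W)$ has the order of $\dim W$, and $W$ is not skew spherical for large $n$.

Small exceptions do occur. The module $S^6\CC^2$ is SMF \cite{Ho2}. But any datum for $T(S^6\CC^2)$ has $\dim U\ge7$, while $B_H$ acts through a group of dimension at most $3$. So its complexity is positive.
\end{example}

For exterior algebras, the number of summands is controlled as well.

\begin{theorem}\label{thm:bounded}
For a family of saturated indecomposable modules $(G,V)$, the following are equivalent.
\begin{itemize}
\item[(a)] The multiplicities in $\bigwedge V$ are bounded on the family.
\item[(b)] There is $b$ such that every $V$ in the family has at most $b$ irreducible summands and can be written as $V'\oplus V''$, with $T(V')$ skew spherical and $\dim V''\le b$.
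\end{itemize}
\end{theorem}

\begin{proof}
The tensor product of an irreducible module with a module $X'$ has length at most $\dim X'$. By adjunction, $\mult_G(X\otimes X')\le\mult_G(X)\dim X'$. So (b) implies $\mult_G\bigwedge V\le2^{2b}\cdot2^b$.

Conversely, let all multiplicities be at most $m_0$. By Theorem~\ref{thm:main} it suffices to bound the number of summands. Consider the representation diagram of \cite{Pe}, in which a simple factor is joined to a summand if it acts nontrivially on it. This graph is connected, so it is enough to bound its valencies and its diameter. We write $S^a$ for the $\SL_2$-module $S^a\CC^2$.

The valency of a summand is bounded, since the summand either has bounded dimension or is described by Corollary~\ref{cor:comp}. Suppose that a simple factor acts on $q$ summands. Remark~\ref{rem:minor}(ii), applied to one of its simple roots, gives a minor $S^{a_1}\oplus\dots\oplus S^{a_q}$ with all $a_j\ge1$. In multidegree $(1,\dots,1)$, its exterior algebra contains $S^{a_1+\dots+a_q-2}$ exactly $q-1$ times. Hence $q\le m_0+1$.

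Finally, let $V_1,G_1,V_2,\dots,G_{3p-1},V_{3p}$ be a shortest path between two summands. Then $G_i$ acts trivially on $V_j$ for $j\neq i,i+1$. Choose one simple root in each $G_i$ with $3\nmid i$. The corresponding Levi subgroup gives a minor which is an outer sum of $p$ saturated $\SL_2\times\SL_2$-modules of the form
\[ (S^{a}\otimes\CC)\oplus(S^{x}\otimes S^{y})\oplus(\CC\otimes S^{a'}),\qquad a,a',x,y\ge1. \]
The exterior square of the middle term contains $S^{2x}\otimes S^{2y-2}$ and $S^{2x-2}\otimes S^{2y}$. After tensoring with $S^a\otimes S^{a'}$, both contain $S^{2x+a-2}\otimes S^{2y+a'-2}$. So each of the $p$ modules has a multiplicity of at least two in multidegree $(1,2,1)$, and $2^p\le m_0$.
\end{proof}

\section{Non-saturated modules}\label{sec:nonsat}

An arbitrary orthogonal module becomes saturated when the centre of $G$ is suitably enlarged. By Lemma~\ref{lem:minor}(b), this does not increase $m$. So all our lower bounds hold for every connected reductive group, provided that skew complexity and skew sphericity refer to the saturation.

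The converse statements need saturation. For example, a $\CC^*$-module is SMF exactly when the subsets of its list of weights have distinct sums. Its saturation is always skew spherical, so this arithmetic condition is not seen by the criterion.

\appendix

\section{Exhaustion of irreducible modules}\label{app:irr}

We first treat modules of the form $E\boxtimes U$. Part (a) of the next lemma is Proposition~\ref{prop:k2}.

\begin{lemma}\label{lem:linear}
Let $(H;U)$ be an irreducible datum which is not full, with $H$ acting with finite kernel and $k=\dim U$ sufficiently large.
\begin{itemize}
\item[(a)] Its complexity is at least $\kappa k^2$.
\item[(b)] Suppose that $n=\rk\G(E)$ is at least $k^{0.9}$ and at least the rank of every simple factor of $H$. Then $\log m(E\boxtimes U)\ge\kappa k^2\log(1+n/k)$.
\end{itemize}
\end{lemma}

\begin{proof}
All terms $o(\cdot)$ refer to $k\to\infty$ and are uniform. The group $H$ has at most $\log_2k$ simple factors and a centre of dimension at most one. At most one simple factor has rank $r>k^{0.6}$. If it exists, call it $H_1$. The product $H_2$ of the other factors and the centre has dimension at most $Ck^{1.2}\log k$.

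By Lemma~\ref{lem:small}, $U$ is a sum of $j$ copies of the natural module $F$ of $H_1$ or of its dual. We claim that
\begin{equation}\label{eq:half}
\dim B_{H_1}\le(\tfrac12+o(1))\dim\cF.
\end{equation}
For a space of large dimension $x$, both the flag variety and the Borel subgroup of its classical group have dimension asymptotic to $x^2/2$ in the linear type, and to $x^2/4$ otherwise. This gives \eqref{eq:half} for $j\ge2$. If $j=1$, the datum can fail to be full only if $U$ is linear and $H_1$ is orthogonal or symplectic, and \eqref{eq:half} holds again. Now (a) follows from \eqref{eq:dimbound}.

For (b), put $\ell=\log(1+n/k)$ and $u=k/r$. Let $\mu$ be admissible, so that $V_\mu\subseteq(\bigwedge U)^{\otimes n}$. By Proposition~\ref{prop:howe}(c) and \eqref{eq:count},
\begin{equation}\label{eq:master}
\log m(E\boxtimes U)\ge\log\dim V_\mu-\log\Sigma_{H_1}(V_\mu)-\log\Sigma_{H_2}(V_\mu).
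\end{equation}
Any coroot of $H$ has eigenvalues at most $k$ on $U$, hence at most $nk^2$ on $V_\mu$. The connected centre has at most $2nk+1$ weights on $V_\mu$. We have $\log(nk)\le\ell+2\log k$ and $\ell\ge k^{-0.1}/2$. So Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:H2}
\log\Sigma_{H_2}(V_\mu)\le Ck^{1.2}\log k\,\log(nk)=o(k^2\ell).
\end{equation}
The positive eigenvalues of a coroot of $H_1$ on $F$ have sum at most $2$. So its eigenvalues on $V_\mu$ are at most $2nk/r$. As $1+2nk/r^2\le2u^2(1+n/k)$, the same lemma gives
\begin{equation}\label{eq:H1}
\log\Sigma_{H_1}(V_\mu)\le\dim B_{H_1}\cdot\big(\ell+\log(16u^2)\big).
\end{equation}

\emph{Case 1: $H_1$ does not exist, or $u\ge u_0$,} where $u_0$ is a large constant. Take $\mu=(n^q)$ with $q=\lfloor k/4\rfloor$. The roots $\varepsilon_a-\varepsilon_b$ with $a\le q<b\le2q$ in Weyl's formula give $\log\dim V_\mu\ge q^2\ell\ge k^2\ell/25$. If $H_1$ exists, then $n\ge r$ gives $\ell\ge1/(2u)$, and $\dim B_{H_1}\le2r^2$. So \eqref{eq:H1} is at most
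\[ 2u^{-2}\big(1+2u\log(16u^2)\big)\,k^2\ell. \]
We choose $u_0$ so that this is at most $k^2\ell/50$. Then \eqref{eq:master} and \eqref{eq:H2} prove (b).

\emph{Case 2: $u\le2u_0$ and $n/k\ge t_0$,} where $t_0$ is large in terms of $u_0$. Take $\mu=t\cdot(q,q-1,\dots,1)$ with $q=\rk M$ and $t=\lfloor n/k\rfloor$. Then $\mu-t\rho$ is dominant, so
\[ \log\dim V_\mu\ge\dim\cF\cdot\log(t+1)\ge0.9\,\ell\dim\cF. \]
By \eqref{eq:half}, the right side of \eqref{eq:H1} is at most $0.7\,\ell\dim\cF$. Again (b) follows.

\emph{Case 3: $u<u_0$ and $n/k<t_0$.} Shrink $F$ so that the new dimension $k'$ of $U$ lies between $k/(2u_0t_0)$ and $k/(u_0t_0)$. This is possible for large $k$ because $j\le u_0$. The new datum is irreducible and not full, and its ratio $u$ is at most $2u_0$. Since $n\ge r\ge k/u_0$, we have $n/k'\ge t_0$. Case 2 and Lemma~\ref{lem:minor} give $\log m\ge\kappa k^2$. This suffices, as $\ell\le\log(1+t_0)$.
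\end{proof}

For quadratic modules this count is too coarse. We estimate the character on the compact torus instead.

\begin{lemma}\label{lem:quad}
Let $G_1$ be a classical simple group of large rank $n$. Let $W$ be an orthogonal $G_1$-module of dimension $N$ which is a sum of copies of a quadratic module and of its dual. Then
\[ \log m(G_1,W)\ge\tfrac18(N-\dim G_1)-C(N/n+n\log N). \]
\end{lemma}

\begin{proof}
In type $A$ we may replace $\SL$ by $\GL$. Let $P$ be the product of the character of $\Spin(W)$ and the Weyl denominator. By Weyl's character formula, the nonzero coefficients of $P$ are multiplicities up to sign. The coordinates of the exponents are half-integers of size at most $CN$, so $P$ has at most $(CN)^{n+1}$ terms. On the compact torus we therefore have
\[ (CN)^{n+1}\,m(G_1,W)\ge|P|\ge2^{-1/2}\prod_\nu|1+e^\nu|^{1/2}\prod_\alpha|1-e^\alpha|^{1/2}, \]
where $\nu$ runs over the weights of $W$ with multiplicity and $\alpha$ over all roots.

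Take logarithms and average, choosing the standard angles $\theta_a$ independently with density $(1+\cos\theta)/2\pi$. The mean of $e^{ij\theta_a}$ is $1/2$ for $j=\pm1$ and $0$ for $|j|\ge2$. For $\phi=\theta_a\pm\theta_b$ with $a\ne b$, the Fourier series
\[ \log|1+e^{i\phi}|=\sum_{j\ge1}\frac{(-1)^{j+1}\cos j\phi}{j},\qquad\log|1-e^{i\phi}|=-\sum_{j\ge1}\frac{\cos j\phi}{j} \]
show that these two functions have means $1/4$ and $-1/4$. All but $CN/n$ of the weights, and all but $Cn$ of the roots, have the form $\pm\varepsilon_a\pm\varepsilon_b$ with $a\neq b$. The remaining weights are $0$, $\pm\varepsilon_a$ or $\pm2\varepsilon_a$, and the remaining roots are $\pm\varepsilon_a$ or $\pm2\varepsilon_a$. Each of them contributes a bounded mean. Summing gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tri}]
We may assume that $G$ acts with finite kernel. It has at most $\log_2N$ simple factors and a centre of dimension at most one. Let $G_1$ be a simple factor of largest rank $n$, and write $G=G_1\times G_2$. Coroots have eigenvalues at most $N^2$ on $\Spin(W)$, and the connected centre has at most $N+1$ weights. By Lemma~\ref{lem:count},
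\[ \log m(W)\ge\lfloor N/2\rfloor\log2-Cn^2\log^2N. \]
If $N>n^{2.1}$, this gives $\log m(W)\ge\kappa N$. So assume $N\le n^{2.1}$. Then $n$ is large and $G_1$ is classical. By Lemma~\ref{lem:small}, $V=Q\otimes Y$, where $Q$ is a natural or quadratic module of $G_1$ and $Y$ is an irreducible $G_2$-module.

Let $Q$ be quadratic. As a $G_1$-module, $W$ is a multiple of $Q$ if $Q$ is self-dual, and of $T(Q)$ otherwise. In either case this basic module has dimension $(1+o(1))\dim G_1$. The multiple is at least two, because the seven series are excluded. So Lemma~\ref{lem:quad} gives $\log m(G_1,W)\ge(\frac1{16}-o(1))N$. Also $\dim Y\le Cn^{0.1}$, so $\log\Sigma_{G_2}(\Spin W)\le Cn^{0.2}\log N$. By \eqref{eq:count}, $\log m(W)\ge\kappa N$.

Let $Q=E$ be natural. Then $W=E\boxtimes U$ for an irreducible datum $(G_2;U)$. (In type $A$ we have $W=T(V)$, and the torus factor supplies the centre of $\GL(E)$.) Here $k\le N/n\le n^{1.1}$. If the datum is not full and $k\ge k_0$, Lemma~\ref{lem:linear}(b) applies. Since $N\le4nk$, it gives
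\[ \log m(W)\ge\kappa k^2\log(1+n/k)\ge\tfrac{\kappa}{4}\,\Psi(k^2).\qedhere \]
\end{proof}

\section{Exhaustion of reducible modules}\label{app:red}

Three families have to be excluded directly.

\begin{lemma}\label{lem:three}
Let $r=\lfloor\frac12\dim E\rfloor$. Each of the following saturated modules has $m\ge\binom{r}{\lfloor r/2\rfloor}$:
\begin{itemize}
\item[(i)] $T(Q)\oplus T(Q')$ with $Q,Q'\in\{S^2E,\bigwedge^2E\}$;
\item[(ii)] $T(Q)\oplus T(E)$ with $Q\in\{S^2E,\bigwedge^2E\}$;
\item[(iii)] $(E\boxtimes F)\oplus(E\boxtimes\CC)\oplus(F\boxtimes\CC)$, of linear or orthogonal type, with $\dim F\ge\dim E$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W'$ be the first component and $W''$ the sum of the others. We write the group as $K\times A$, where $K$ is $\GL(E)$ in (i) and (ii) and $\G(E)\times\G(F)$ in (iii). The torus $A$ scales the components of $W''$ of the form $T(\cdot)$. In the linear case of (iii) we replace $F$ by its dual, so that $W'=T(E\otimes F^*)$.

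Choose a dominant regular cocharacter $\gamma$ of $K$ as follows. In (i) and (ii) its last coordinates are $r,\dots,1,-1,\dots,-r$. In (iii) its last coordinates are $r,\dots,1$, both on $E$ and on $F$. All other coordinates are distinct and larger than $r$. The nonzero weights of $(W')^\gamma$ are then $\pm\beta_1,\dots,\pm\beta_r$. Each $\beta_i$ is a sum or difference of two coordinates, and no coordinate is used twice.

For $\eta\in\{\pm1\}^r$ put $\beta_\eta=\frac12\sum\eta_i\beta_i$. By the proof of Lemma~\ref{lem:minor}(c), $\Spin(W')$ has $2^r$ distinct highest weights $\lambda_0+\beta_\eta$. Their average $\lambda_0$ is dominant.

In case (i), $\Spin(W'')$ likewise has highest weights $\nu_0-\beta_\eta$ for some $\nu_0$. So for each $\eta$ we get a Cartan product of highest weight $\lambda_0+\nu_0$.

In cases (ii) and (iii), $\Spin(W'')$ is a sum of minuscule modules, and every vector with all entries $\pm\frac12$ is one of its weights. Let $\nu_0$ have entry $0$ in the coordinates used by the $\beta_i$ and $\frac12$ in the others. Then $\nu_0$ is dominant and $\nu_0-\beta_\eta$ is a weight. The tensor product of $V_\lambda$ with a minuscule module contains $V_{\lambda+\nu}$ for every weight $\nu$ such that $\lambda+\nu$ is dominant. So again each $\eta$ contributes a summand of highest weight $\lambda_0+\nu_0$.

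In all cases, the character of $A$ on this summand depends only on $\sum\eta_i$. The lemma follows.
\end{proof}

We now complete the proof of Theorem~\ref{thm:main}. Let $W$ be indecomposable and satisfy \eqref{eq:hyp}. Every leading space has dimension at least $\sqrt{\delta/2}$. Since $C_0$ is large, Lemma~\ref{lem:minor} excludes the following minors.
\begin{itemize}
\item[(M1)] The modules of Lemma~\ref{lem:three} with $\dim E\ge\sqrt{\delta/2}$.
\item[(M2)] The members, with all $d_i\ge\sqrt{\delta/2}$, of the series of
\[ (\G(F)\times\G(U_0);F\oplus U_0)\qquad\text{and}\qquad(\G(F);F,F), \]
where $\dim F\in\{k_1-1,k_1\}$ and $\dim U_0\in\{2,3\}$.
\end{itemize}
Indeed, in (M1) we have $m\ge2^r/(r+1)\ge\kappa\delta$. In (M2), the bound \eqref{eq:dimbound} shows that the complexities are at least $k_1/2-C$ and $k_1^2/4-Ck_1$. We choose $k_1$ so that both are at least two. These data are finite in number, so Theorem~\ref{thm:series}(b) gives $m\ge\kappa\delta$.

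Consider a classical simple factor whose natural module $E$ has dimension at least $k_1$. By Corollary~\ref{cor:comp}, it acts on a narrow or broad component either trivially or through copies of $E$ and $E^*$.

\emph{Hermitian quadratic components.} Let $T(Q)$ be one, with leading space $E$. If $\SL(E)$ acts on another component, that component is of the form $T(Q')$ or $T(E\otimes Y)$. In the second case, Remark~\ref{rem:minor}(ii) replaces $Y$ by a line. Either way we get a minor (M1). As $W$ is indecomposable, $W=T(Q)$.

\emph{Broad components.} Suppose now that no component is Hermitian quadratic. For $E$ as above, the components on which its factor acts add up to a module $E\boxtimes U_E$. Let $E\boxtimes F$ be a broad component, written in either order, with $\dim E\ge\sqrt{\delta/2}$. We claim that
\begin{equation}\label{eq:claim}
U_E=F\quad\text{or}\quad U_E=F\oplus\CC.
\end{equation}
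Otherwise $U_E=F\oplus U_0$ with $\dim U_0\ge2$. Pass to the submodule $E\boxtimes U_E$, enlarge the group to $\G(E)\times\G(F)\times\G(U_0)$, and shrink $F$ and $U_0$. This gives a minor (M2), which proves the claim.

Now let $E$ be the leading space of $E\boxtimes F$. If the factor of $F$ acts on no other component, then \eqref{eq:claim} and indecomposability give $W=E\boxtimes F$ or $W=E\boxtimes(F\oplus\CC)$.

Otherwise it acts on a second component, with leading space $E'$, say. If $E'\ne F$, that component is the broad module $E'\boxtimes F$, and $E'\ne E$ by \eqref{eq:claim}. Shrinking $F$ in these two components gives a minor (M2). So $E'=F$, and $\dim F\ge\sqrt{\delta/2}$. Then \eqref{eq:claim}, with the roles of $E$ and $F$ exchanged, gives $U_F=E\oplus\CC$. By (M1) we cannot also have $U_E=F\oplus\CC$. Hence $U_E=F$ and $W=F\boxtimes(E\oplus\CC)$.

These are the modules named in the proof of Theorem~\ref{thm:main}, which is now complete.

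\end{document}
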